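\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathscr H}
\newcommand{\sR}{\mathscr R}

\title[Wavepackets at band crossings of arbitrary type]{Bloch wavepackets without an isolated band: splitting and particle-field dynamics at crossings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the semiclassical Schr\"odinger equation with a periodic potential and a smooth external potential. Watson, Lu and Weinstein constructed wavepacket solutions, and derived their particle-field dynamics, for trajectories which stay away from all band crossings. We extend both results to trajectories which run into crossings. The dimension, the multiplicity, the order of contact of the bands and the shape of the crossing set are arbitrary. We require only that the force at each crossing avoid an explicit algebraic cone of measure zero. To all orders in the small parameter, the solution is then a finite sum of wavepackets carried by a tree of classical trajectories. Their leading envelopes are given by a multistate Landau--Zener scattering matrix, with an error exponent which is optimal for linear and for quadratic contact. An example shows that the condition on the force cannot be removed.
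\end{abstract}

\maketitle
\tableofcontents

\subsection*{Notation and conventions}
\begin{itemize}
\item $\Lambda\subset\R^d$ is a lattice with dual $\Lambda^*$. We put $\mathfrak h=L^2(\R^d/\Lambda)$, with normalized measure, and write $H^m$ for the Sobolev spaces of this torus. Inner products are linear in the second entry.
\item A \emph{profile} is a function $f(y,z)$ which is Schwartz in $y\in\R^d$, and smooth and periodic in $z$. We write $\xi=-i\nabla_y$, so functions of $\xi$ are Fourier multipliers. The seminorms of a profile are
\[
\|f\|_{l,m}=\sum_{|\alpha|+|\beta|\le l}\|y^\alpha\xi^\beta f\|_{L^2(\R^d;H^m)},\qquad \|f\|=\|f\|_{0,0}.
\]
\item For $\e$-dependent profiles, $f=\cO(w)$ means that for every $\kappa>0$, each seminorm of $f$ and of each of its time derivatives is at most $C\e^{-\kappa}w$ for small $\e$. The time derivative is $\de_t$ unless another is specified. We use the same notation for numbers. An operator is $\cO(w)$ if it multiplies such bounds by $w$. \emph{Negligible} means $\cO(\e^N)$ for every $N$. The plain symbol $O$ has its usual meaning.
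\item $\vartheta$ is a smooth function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$.
\end{itemize}

\section{Introduction}
This paper concerns the limit $\e\downarrow0$ of
\begin{equation}\label{eq:S}
i\e\de_t\psi^\e=H^\e\psi^\e,\qquad H^\e=-\tfrac12\e^2\Delta_x+V(x/\e)+W(x),\qquad x\in\R^d .
\end{equation}
The potentials are real and smooth, $V$ is $\Lambda$-periodic, and all derivatives of $W$ of order at least one are bounded.

Extending work of Carles and Sparber \cite{CS}, Watson, Lu and Weinstein \cite{WLW} proved that a Bloch wavepacket follows a trajectory of $E_n(p)+W(q)$, where $E_n$ is a band function, up to times of order $\ln1/\e$. They also showed that its center of mass, mean quasi-momentum and envelope obey a closed `particle-field' system containing the Berry curvature. Their main hypothesis is that $E_n$ stays isolated along the trajectory. They left propagation through a crossing open.

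The existing wavepacket theory for crossings, reviewed in Section \ref{sec:disc}, treats two levels which separate linearly. Symmetries of crystals also produce quadratic and threefold degeneracies \cite{KMOW,DL}. We treat all crossings at once, without classifying them:
\begin{enumerate}
\item If the force $-\nabla W$ is non-characteristic at each crossing met, the solution is a finite sum of wavepackets up to $O(\e^N)$, for any $N$ (Theorem \ref{th:main}).
\item For a nonzero characteristic force this can fail at leading order (Theorem \ref{th:counter}).
\item The particle-field system holds on each branch. It is restarted at each crossing by an explicit rule (Theorem \ref{th:obs}).
\end{enumerate}

\subsection{Statement of results}
The facts quoted in this subsection are proved in Section \ref{sec:FB}. Let
\[
H(p)=\tfrac12(p-i\nabla_z)^2+V(z)\quad\text{on }\mathfrak h,
\]
and let $E_*$ be an eigenvalue of $H(p_*)$. For $p$ near $p_*$, let $P(p)$ be the spectral projection for the eigenvalues near $E_*$. Put $P_*=P(p_*)$, and let $M(p)$ be the restriction of $H(p)-E_*$ to the range of $P(p)$. Let $\nu$ be the largest integer for which the analytic function
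\begin{equation}\label{eq:D}
D(p)=\det\big(\operatorname{Tr}M(p)^{a+b}\big)_{0\le a,b<\nu}
\end{equation}
does not vanish identically. Thus $\nu$ is the generic number of distinct eigenvalues of $M(p)$, and $D$ is their discriminant, up to multiplicities. Let $D^0$ be the lowest nonzero homogeneous term of the Taylor series of $D$ at $p_*$.

\begin{definition}
The point $(p_*,E_*)$ is \emph{regular} if $\nu=1$, and a \emph{crossing} otherwise. A vector $F\in\R^d$ is \emph{characteristic} at a crossing if $D^0(F)=0$.
\end{definition}

At every crossing of every potential, the characteristic vectors therefore form an algebraic cone of measure zero.

Near a regular point, the eigenvalue $E(p)$ and its eigenprojection $\Pi(p)$ are analytic. An \emph{arc} $\Gamma$ is a solution of
\begin{equation}\label{eq:cl}
\dot q=\nabla E(p),\qquad \dot p=-\nabla W(q),\qquad \dot S=p\cdot\dot q-E(p)-W(q),
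\end{equation}
continued as long as $(p,E(p))$ is regular. The wavepacket on $\Gamma$ with profile $f$ is
\begin{equation}\label{eq:T}
\cT_\Gamma f=\e^{-d/4}e^{i(S+p\cdot(x-q))/\e}f\Big(\frac{x-q}{\e^{1/2}},\frac x\e\Big).
\end{equation}
Write $\Pi=\Pi(p(t))$. An \emph{envelope} on $\Gamma$ is a solution $u=\Pi u$ of
\begin{equation}\label{eq:env}
i\de_tu=\sH u+i\dot\Pi u,\qquad \sH=\sH(q,p)=\tfrac12\xi\cdot D^2E(p)\xi+\tfrac12y\cdot D^2W(q)y .
\end{equation}
For a simple band with eigenfunction $\chi$ we have $u=e^{i\phi_B}a\chi$, where $a$ and $\phi_B$ are the scalar envelope and Berry phase of \cite{WLW}.

Suppose an arc ends at $q_*$, at a crossing $(p_*,E_*)$, and that $F=-\nabla W(q_*)$ is not characteristic. Whenever we discuss a single crossing, we measure time from it. For $(t,\omega)$ near $(0,F)$, the eigenvalues of $H(p_*+t\omega)$ near $E_*$ are
\begin{equation}\label{eq:blow}
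E_l=E_*+t\,e_l(t,\omega),\qquad 1\le l\le\nu .
\end{equation}
The functions $e_l$ and the corresponding projections $\pi_l(t,\omega)$ are analytic. Each difference $E_l-E_j$ is $t^{r_{jl}}$ times a nonvanishing function. With $R=\max r_{jl}$, the \emph{exponent} of the crossing is
\begin{equation}\label{eq:gamma}
\gamma=\tfrac12\quad\text{if }R=1,\qquad \gamma=\min\big\{\tfrac16,\tfrac1{R+1}\big\}\quad\text{if }R\ge2 .
\end{equation}
For each $l$, exactly one arc enters and one arc leaves the crossing on the branch $E_l$. We take $S$ continuous at the crossing.

Fix $q_0$ and a regular point $(p_0,E_0)$. A \emph{broken trajectory} is a finite or infinite succession of arcs, starting from these data at $t=0$ with $S=0$, in which each arc leaves the crossing where the previous one ends. Our replacement for the isolated band hypothesis is the following.

\begin{assumption}[Non-characteristic crossings]\label{as}
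Whenever a broken trajectory converges, at a time $t_*\le T$, to a position $q_*$ and a crossing $(p_*,E_*)$, the vector $-\nabla W(q_*)$ is not characteristic.
\end{assumption}

Under this assumption the broken trajectories form a finite tree on $[0,T]$. We suppose that $T$ is not a crossing time.

It remains to transfer envelopes across a crossing. Put
\begin{gather*}
P_l=\pi_l(0,F),\qquad c_l=\nabla_\omega e_l(0,F),\qquad B_l=D^2_\omega e_l(0,F),\\
\Theta_l(s,\xi)=\tfrac12s^2c_l\cdot F+s\,c_l\cdot\xi+\tfrac12\ln|s|\;\xi\cdot B_l\xi,\qquad\Theta=\sum_l\Theta_lP_l .
\end{gather*}
Let $U(s,s')$ be the propagator, on the range of $P_*$, of the multistate Landau--Zener system
\begin{equation}\label{eq:LZ}
i\de_s\phi=v(sF+\xi)\phi,\qquad v(\omega)=P_*\,\omega\cdot(p_*-i\nabla_z)P_* .
\end{equation}
Its scattering matrix
\[
\mathsf S(\xi)=\lim_{s\to+\infty}e^{i\Theta(s,\xi)}U(s,-s)e^{-i\Theta(-s,\xi)}
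\]
exists and is unitary. An envelope on branch $l$ is determined by its renormalized limit
\[
u^\sharp=\lim_{t\to0}e^{\frac i2\ln|t|\,\xi\cdot B_l\xi}u(t).
\]
If the envelope $u$ enters on branch $j$, we define the outgoing envelopes $u_l$ by
\begin{equation}\label{eq:rule}
u_l^\sharp=Z_lP_l\,\mathsf S(\xi)\,Z_j^{-1}u^\sharp,\qquad Z_l=e^{\frac i4\ln\e\;\xi\cdot B_l\xi}.
\end{equation}

\subsection{Dynamics of wavepackets through crossings}

\begin{theorem}\label{th:main}
Let Assumption \ref{as} hold. Let $u_0=\Pi(p_0)u_0$ be a profile whose seminorms are bounded in $\e$. Define envelopes $u_\Gamma$ on the tree by \eqref{eq:env} and \eqref{eq:rule}, starting from $u_0$. Let $\gamma$ be the least exponent of a crossing in the tree, or $1/2$ if there is none. There is a profile $f_0=u_0+\cO(\e^{1/2})$ such that the solution of \eqref{eq:S} with data $\cT f_0$ has the following properties.
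\begin{enumerate}
\item For every $N\ge1$ there are profiles $f_\Gamma$ such that
\begin{equation}\label{eq:main}
\Big\|\psi^\e(t)-\sum_{\Gamma\text{ present at time }t}\cT_\Gamma f_\Gamma(t)\Big\|_{L^2}\le C\e^N,
\end{equation}
uniformly on compact subsets of $[0,T]$ containing no crossing time. On compact subintervals of $\Gamma$, the function $\cT_\Gamma f_\Gamma$ solves \eqref{eq:S} up to $O(\e^\infty)$, and
\[
f_\Gamma=u_\Gamma+\cO(\e^\gamma).
\]
\item Suppose the arcs present at time $T$ continue for all time, with $E(p(t))$ uniformly separated from the rest of the spectrum of $H(p(t))$. Choose $\lambda>0$ so that their linearized flows from $t'$ to $t$ are $O(e^{\lambda(t-t')})$ for $t\ge t'\ge T$. For any $c<1/(6\lambda)$, the profiles extend so that \eqref{eq:main} holds on $[T,c\ln1/\e]$. There, for all $m$ and $\kappa>0$,
\[
\|f_\Gamma-u_\Gamma\|_{0,m}\le C\e^{-\kappa}\big(\e^\gamma+\e^{1/2}e^{3\lambda t}\big).
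\]
\item Let $E_0$ be simple. For Schwartz functions $a_0,b_0$, consider the initial profile of \cite{WLW},
\[
\tilde f_0=a_0\chi(p_0)+\e^{1/2}\big[\xi a_0\cdot\nabla_p\chi(p_0)+b_0\chi(p_0)\big].
\]
Then (1) and (2) hold for the solution with data $\cT\tilde f_0$, with $N=1$ and $u_0=\Pi(p_0)\tilde f_0$.
\end{enumerate}
\end{theorem}

The proof also describes the solution near the crossing times; see \eqref{eq:outer} and Lemma \ref{lem:inner}.

\begin{remark}\label{rem:ex}
In dimension one, only $F=0$ is characteristic. In any dimension, if $v(F)$ has simple eigenvalues, then $D^0$ is the discriminant of $v$, the vector $F$ is not characteristic, and $R=1$. Here are two instances.
\begin{itemize}
\item For two bands, write $v(\xi)=c\cdot\xi+\sum_i(A\xi)_i\sigma_i$ with Pauli matrices $\sigma_i$. It suffices that $AF\ne0$, which at a Dirac or Weyl point means $F\neq0$. Zener's formula \cite{Ze} gives
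\[
\|P_j\mathsf S(\xi)P_j\|^2=\exp\big(-\pi|AF\times A\xi|^2/|AF|^3\big).
\]
\item At the threefold Weyl points of \cite{DL}, the discriminant of $v(F)$ is a multiple of $|\alpha|^6|F|^6-27(\operatorname{Im}\alpha^3)^2(F_1F_2F_3)^2$, with $\alpha\ne0$. So at most the four lines $|F_1|=|F_2|=|F_3|$ are characteristic.
\end{itemize}
\end{remark}

The exponent $1/2$ cannot be improved, since the correction $\e^{1/2}\xi\cdot\nabla\Pi\,u$ is present even without crossings. The exponent $1/6$ is attained at quadratic points whenever one of the profiles $b_l$ below stays away from zero.

\begin{proposition}[Quadratic contact]\label{pr:quad}
Suppose all orders of contact at the first crossing equal $2$, and the packet enters on branch $j$. For $l\ne j$ put
\[
\beta_l=\de_t(e_l-e_j)(0,F)\neq0,\qquad b_l=P_l\big(\xi\cdot\nabla_\omega\pi_j(0,F)\big)u^\sharp .
\]
On the outgoing arc $\Gamma$ of branch $l$ we have $u_\Gamma=0$, while
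\[
\|\cT_\Gamma f_\Gamma\|_{L^2}=2\pi|\mathrm{Ai}'(0)|\,|\beta_l|^{1/3}\|b_l\|\,\e^{1/6}+\cO(\e^{1/5}).
\]
\end{proposition}

One would like Theorem \ref{th:main} to hold with no hypothesis on the trajectory, or at least whenever $\nabla W\ne0$. This is false.

\begin{theorem}\label{th:counter}
Let $d=2$ and $W(x)=-x_1$. There are a trigonometric polynomial $V$, a point $p_0$ where the lowest band is simple, and $t_*>0$ with the following property. The arc from $(0,p_0)$ on that band reaches a crossing at time $t_*$, with characteristic force. If $a_0$ is Schwartz and $\psi^\e(0)=\cT(a_0\chi(p_0))+o(1)$ in $L^2$, then for $t\in(t_*,2t_*]$ and $r_\e=o(\e^{1/4})$,
\[
\lim_{\e\downarrow0}\;\sup_{x_0\in\R^2}\int_{|x-x_0|<r_\e}|\psi^\e(x,t)|^2\,dx=0 .
\]
\end{theorem}

A finite sum of wavepackets with profiles $\cO(1)$ concentrates in finitely many balls of radius $\e^{1/3}$. For $a_0\ne0$, no such sum approximates this solution.

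\subsection{Dynamics of observables on each branch}
Write $\langle A\rangle_f=\langle f,Af\rangle/\|f\|^2$, and $\operatorname{Cov}_f$ for the associated covariance. On an arc $\Gamma$, the center of mass and mean quasi-momentum are
\[
\cQ=q+\e^{1/2}\langle y\rangle_{f_\Gamma},\qquad\cP=p+\e^{1/2}\langle\xi\rangle_{f_\Gamma}.
\]
The Berry curvature of a simple band is $\mathcal F_{\alpha\beta}=i\langle\chi,[\de_\alpha\Pi,\de_\beta\Pi]\chi\rangle$.

\begin{theorem}\label{th:obs}
In the setting of Theorem \ref{th:main}(1), let $I$ be a compact subinterval of an arc $\Gamma$. Suppose that the band is simple on $\Gamma$ and that $\|u_\Gamma\|$ is bounded away from zero. Fix $t_0\in I$. Then the following hold on $I$.
\begin{enumerate}
\item $(\cQ,\cP)=(q,p)+\e^{1/2}(\langle y\rangle_{u_\Gamma},\langle\xi\rangle_{u_\Gamma})+\cO(\e^{1/2+\gamma})$.
\item Let $i\de_ta^\e=\sH(\cQ,\cP)a^\e$, with $a^\e(t_0)=\langle\chi(p(t_0)),f_\Gamma(t_0)\rangle_{\mathfrak h}$. Summing over repeated indices,
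\begin{equation}\label{eq:PF}
\begin{split}
\dot\cQ_\alpha&=\de_\alpha E(\cP)-\e\dot\cP_\beta\mathcal F_{\alpha\beta}(\cP)+\tfrac\e2\de^3_{\alpha\beta\beta'}E(\cP)\operatorname{Cov}_{a^\e}(\xi_\beta,\xi_{\beta'})+\cO(\e^{3/2}),\\
\dot\cP_\alpha&=-\de_\alpha W(\cQ)-\tfrac\e2\de^3_{\alpha\beta\beta'}W(\cQ)\operatorname{Cov}_{a^\e}(y_\beta,y_{\beta'})+\cO(\e^{3/2}).
\end{split}
\end{equation}
\item Suppose no other arc passes through $q(t)$ at time $t$, and let $\varphi$ be a cutoff to a small neighborhood of $q(t)$. Let $g$ be smooth and $\Lambda^*$-periodic, with $g(k)=k$ near $p(t)$. Up to $O(\e^N)$, $\cQ$ and $\cP$ are the means of $x$ and $g(-i\e\nabla_x)$ in the state $\varphi\psi^\e(t)$.
\end{enumerate}
In the setting of Theorem \ref{th:main}(2), assertions (1) and (2) hold up to time $c\ln1/\e$, with errors multiplied by $e^{Ct}$.
\end{theorem}

\begin{remark}
System \eqref{eq:PF} is that of \cite{WLW} for envelopes which need not be centered. The rule \eqref{eq:rule} reweights the distribution of $\xi$, so it does not preserve centering. A crossing can thus shift $\cP$ at order $\e^{1/2}$, which is larger than the effect of the Berry curvature.
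\end{remark}

\subsection{Discussion of results, relation to previous work}\label{sec:disc}
For isolated bands, the Berry curvature correction was justified by Panati, Spohn and Teufel \cite{PST}. The question of tunnelling between Bloch bands at a degeneracy appears already in \cite[Section 9]{HST}.

The closest earlier results are the following. Hagedorn \cite{Ha} propagated Gaussian--Hermite packets through generic molecular crossings of minimal multiplicity. Watson and Weinstein \cite{WW} treated \eqref{eq:S} for $d=1$. Fermanian Kammerer, Lasser and Robert \cite{FLR} treated smooth transversal crossings of two eigenvalues on a hypersurface. For smooth crossings these works compute the excited packet of size $\e^{1/2}$, which is contained in our $f_\Gamma$ but which we do not evaluate. Fermanian Kammerer, Gamble and Hari \cite{FGH} treated general envelopes, at leading order, at conical intersections of $2\times2$ potentials, and Curely \cite{Cu} treated trajectories passing close to them. A particular three-level crossing is studied through Wigner measures in \cite{FR}, and Weyl nodes in a spatially uniform field are studied in \cite{LYZ}. To our knowledge, no earlier theorem allows arbitrary multiplicity and contact.

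Several ideas are borrowed. Matching to a Landau--Zener system on the scale $\e^{1/2}$, and the logarithmic phases, come from \cite{Ha,FGH}. For multistate Landau--Zener systems see \cite{BE}. Lemma \ref{lem:blow} is a special case of the perturbation theory of Kurdyka and Paunescu \cite{KP} and Parusi\'nski and Rond \cite{PR}. The long-time estimates follow the scalar theory \cite{CR,HJ}. The main new step is Proposition \ref{pr:outer}, which continues a single packet, to all orders, through the intermediate time scales $\e^{1/(r_{jl}+1)}$.

We do not treat a number of crossings growing with $1/\e$. We make no claim that $\gamma$ is optimal when $R\ge3$.

\section{Floquet--Bloch theory near a crossing}\label{sec:FB}
The family $H(p)$ is holomorphic of type (A), with compact resolvent. Hence $P(p)$ is holomorphic for complex $p$ near $p_*$, as a map from $\mathfrak h$ to any $H^m$. We use Rellich's theorem: the eigenvalues and eigenprojections of such a self-adjoint family in one parameter continue holomorphically through every real parameter value \cite[II.6.1, VII.3]{Ka}.

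If $M(p)$ has $n$ distinct eigenvalues $\mu_l$ with multiplicities $m_l$, then by Vandermonde's formula the determinant \eqref{eq:D} of size $n$ is $\prod m_l\prod_{j<l}(\mu_j-\mu_l)^2$, and the larger determinants vanish. So $M(p)$ has at most $\nu$ distinct eigenvalues, and exactly $\nu$ where $D(p)\ne0$.

\begin{lemma}\label{lem:blow}
If $F$ is not characteristic, then \eqref{eq:blow} holds with analytic $e_l,\pi_l$, and $E_l-E_j$ is $t^{r_{jl}}$ times a nonvanishing analytic function. The points $(p_*+t\omega,E_l)$ with $t\ne0$ are regular. Moreover,
\begin{equation}\label{eq:v}
v(\omega)=\sum_le_l(0,\omega)\pi_l(0,\omega),\qquad e_l(0,F)=c_l\cdot F .
\end{equation}
\end{lemma}

\begin{proof}
On a small complex polydisc about $(0,F)$, the function $D(p_*+t\omega)$ is a power of $t$ times a nonvanishing function. For $t\ne0$ the number of distinct eigenvalues is therefore constant, so the eigenvalues and Riesz projections are locally holomorphic. Their monodromy is generated by a loop in $t$ at $\omega=F$, and is trivial by Rellich's theorem. The coefficients of negative powers of $t$ in their Laurent series are holomorphic in $\omega$. They vanish for real $\omega$, again by Rellich's theorem, and so vanish identically. This gives \eqref{eq:blow}.

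Write $E_l-E_j=t^{r_{jl}}h_{jl}$ with $h_{jl}(0,\cdot)\not\equiv0$. Then $\prod h_{jl}(0,\cdot)^2$ is a nonzero multiple of $D^0$, so $h_{jl}(0,F)\ne0$. To obtain the first identity in \eqref{eq:v}, differentiate $(H-E_*)P=\sum te_l\pi_l$ at $t=0$ and multiply on the left by $P_*$. The second is Euler's identity, since $e_l(0,\cdot)$ is locally homogeneous of degree one.
\end{proof}

\begin{lemma}\label{lem:arcs}
On each branch, exactly one arc enters and one arc leaves a non-characteristic crossing. Together they form a smooth curve $(q_l,p_l)$, with $p_l=p_*+t\omega_l(t)$ and $\omega_l(0)=F$. Under Assumption \ref{as} the tree is finite.
\end{lemma}

\begin{proof}
Since $\nabla E_l=\nabla_\omega e_l$, equations \eqref{eq:cl} become
\[
q(t)=q_*+\int_0^t\nabla_\omega e_l(t',\omega(t'))\,dt',\qquad\omega(t)=-\int_0^1\nabla W(q(tt'))\,dt' .
\]
This is a contraction for continuous $q$ on a short one-sided or two-sided interval. The equations then show inductively that the solution is smooth.

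On any broken trajectory, $E+W$ is constant and $|\nabla E|^2\le2(E+\|V\|_\infty)$. Hence $q,p,E$ are Lipschitz on bounded intervals, and an arc can end only at a crossing. If the tree were infinite, K\"onig's lemma would give a broken trajectory with crossing times accumulating at some $t_*\le T$. Its limit $(p_*,E_*)$ is a crossing, because regular points form an open set. This crossing is non-characteristic by assumption, and $(p(t)-p_*)/(t-t_*)\to F$. By Lemma \ref{lem:blow}, the trajectory is then regular just before $t_*$, a contradiction.
\end{proof}

The propagator of \eqref{eq:env} is the product of parallel transport in the range of $\Pi$ and the propagator of $\sH$. The latter is unitary and conjugates $(y,\xi)$ by the linearized flow $\Phi$. Its norm for $\|\cdot\|_{l,m}$ is therefore at most $C\|\Phi\|^l$.

\begin{lemma}\label{lem:env}
On either side of the crossing, $u\mapsto u^\sharp$ is an isomorphism from envelopes on branch $l$ to profiles with values in the range of $P_l$. In every seminorm,
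\[
e^{\frac i2\ln|t|\,\xi\cdot B_l\xi}u(t)=u^\sharp+O(|t|\ln^2|t|).
\]
For $|t|\ge\e^{1/2}$, the propagator of \eqref{eq:env} is bounded in each seminorm by a power of $\ln1/\e$.
\end{lemma}

\begin{proof}
The matrix $D^2E_l(p_l(t))=t^{-1}D^2_\omega e_l(t,\omega_l(t))$ equals $B_l/t$ plus a smooth function. Conjugation by the displayed exponential removes $B_l/t$ and shifts $y$ by a multiple of $\ln|t|\,B_l\xi$. The resulting quadratic Hamiltonian has coefficients $O(\ln^2|t|)$, which are integrable. Its propagator and the inverse are thus bounded up to $t=0$ and converge there. Since $\Pi=\pi_l(t,\omega_l(t))$ is smooth, all assertions follow.
\end{proof}

Let $\mathsf e_j(\eta)$ be the quadratic Taylor polynomial of $e_j(0,F+\eta)$. The function $e^{-i\Theta_j}Y$ solves \eqref{eq:LZ} exactly when
\begin{equation}\label{eq:K0}
K^0Y=0,\qquad K^0=is\de_s-s^2\big[v(F+\xi/s)-\mathsf e_j(\xi/s)\big].
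\end{equation}
The following lemma is proved in Appendix \ref{app:LZ}.

\begin{lemma}\label{lem:jost}
There are matrix solutions $Y_j^\pm=Y_j^\pm P_j$ of \eqref{eq:K0} such that, for $\pm s\ge1$,
\[
\|(s\de_s)^n\de_\xi^\alpha(Y_j^\pm-P_j)\|\le C_{n\alpha}(1+|\xi|)^{C_{n\alpha}}|s|^{-1}.
\]
We have $e^{-i\Theta_j}Y_j^\pm=U(s,0)J^\pm P_j$, where $J^\pm(\xi)$ are unitary and have polynomially bounded derivatives. Moreover $\mathsf S=(J^+)^*J^-$.
\end{lemma}

\section{Proof of Theorem \ref{th:main} by matched multiscale expansions}
Define $\cT$ by \eqref{eq:T} for any smooth path $(q,p,S)$, and put $k=p+\e^{1/2}\xi$. Differentiation gives $(i\e\de_t-H^\e)\cT f=\e\cT Lf$, where
\begin{equation}\label{eq:L}
\e L=i\e\de_t-\dot S+p\cdot\dot q+\e^{1/2}(\dot q\cdot\xi-\dot p\cdot y)-H(k)-W(q+\e^{1/2}y).
\end{equation}
The calculation is valid with $z$ as an independent variable, before setting $z=x/\e$. By Sobolev embedding,
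\begin{equation}\label{eq:sob}
\|\cT f\|_{L^2}\le C\|f\|_{0,m},\qquad m>d/2 .
\end{equation}
A \emph{quasimode} is a family $f=\cO(1)$ with $Lf$ negligible. Along an arc,
\begin{equation}\label{eq:Larc}
L=i\de_t-\sH-\sR-\e^{-1}(H-E)(k).
\end{equation}
Here $\e\sR$ is the sum of the remainders in the second order Taylor expansions of $E(k)$ and $W(q+\e^{1/2}y)$.

We use the following \emph{diagonal argument}. Consider a countable list of inequalities. Suppose that for each $n$ some family $f^\e_n$ satisfies the first $n$ of them for $\e\le\e_n$, where $\e_n\downarrow0$. The family equal to $f_n^\e$ on $(\e_{n+1},\e_n]$ then satisfies each inequality for small $\e$. A statement $f=\cO(w)$ is such a list, because constants can be absorbed into $\e^{-\kappa}$. In particular, an iteration which gains a fixed power of $\e$ at each step produces a negligible residual.

\subsection{Analysis away from crossings}\label{sec:reg}
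Let $I$ be a compact subinterval of an arc and let $t_0\in I$. Put $G=(H-E)^{-1}(1-\Pi)$. The multipliers $E(k),\Pi(k),G(k)$ are cut off to a fixed small ball about $p(t)$. The cutoff equals one for $|\xi|\le c\e^{-1/2}$, so it causes only negligible errors, which we suppress. Note that $\sR$ and $\Pi(k)-\Pi$ are $\cO(\e^{1/2})$.

\begin{lemma}\label{lem:reg}
(a) If $u(t_0)=\Pi u(t_0)=\cO(1)$, there is a quasimode $f$ on $I$ with $\Pi f(t_0)-u(t_0)$ negligible.

(b) Let $f$ be a quasimode on $I$, and $u$ the envelope with $u(t_0)=\Pi f(t_0)$. Then
\begin{equation}\label{eq:struct}
f=u+\cO(\e^{1/2}),\qquad(1-\Pi(k))f=i\e G(p)\dot\Pi u+\cO(\e^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
(a) Let a source $\rho$ and data $h_0=\Pi h_0$ be $\cO(\e^\mu)$. Solve
\[
(i\de_t-\sH-i\dot\Pi)h=\Pi\rho,\qquad h=\Pi h,\qquad h(t_0)=h_0,
\]
and put $g=\Pi(k)h+\e G(k)(i\dot\Pi h-\rho)$. Then $g=\cO(\e^\mu)$. Since $\Pi\dot\Pi\Pi=0$, both $Lg-\rho$ and $\Pi g(t_0)-h_0$ are $\cO(\e^{\mu+1/2})$. Iterate, starting from $\rho=0$ and $h_0=u(t_0)$.

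(b) Applying $G(k)$ to the equation gives
\[
(1-\Pi(k))f=\e G(k)(i\de_t-\sH-\sR)f=\cO(\e).
\]
Hence $f=\Pi f+\cO(\e^{1/2})$. Applying $\Pi(k)$ instead gives
\[
(i\de_t-\sH-i\dot\Pi)\Pi f=\Pi(i\de_t-\sH)\Pi f=\cO(\e^{1/2}).
\]
Duhamel's formula yields the first assertion. Substituting it into the first display yields the second.
\end{proof}

By repeated use of (b), a quasimode is negligible if $\Pi f(t_0)$ is. Together with (a), this shows that a quasimode extends to any larger compact subinterval of its arc.

\subsection{Analysis on the approach to a crossing}\label{sec:outer}
We work on branch $j$, for $0<t\le t_1$ with $t_1$ small. The side $t<0$ is identical, with $Y^-_j$ in place of $Y_j^+$ and absolute values in the weights. In this subsection the time derivative in the $\cO$ notation is $t\de_t$. Put $s=t/\e^{1/2}$.

\begin{proposition}\label{pr:outer}
Let $f=u+\cO(\e^{1/2})$ be a quasimode on $[t_1/2,t_1]$, with $u$ an envelope. There are $s_0=\e^{-o(1)}\ge1$ and a quasimode on $[\e^{1/2}s_0,t_1]$, equal to $f$ near $t_1$ and still denoted $f$, such that
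\begin{equation}\label{eq:outer}
f=u+\big(Y_j^+(s,\xi)-P_j\big)u+\cO(\e^\gamma).
\end{equation}
Here $\gamma$ is the exponent of this crossing.
\end{proposition}

We first solve a scalar equation.

\begin{lemma}\label{lem:ode}
Let $\Delta(t)$ be $t^r$ times a smooth real nonvanishing function on $[0,t_1]$. On a subinterval $[t',t_1]$ of $[\e^{1/2},t_1]$, let $\rho=\cO(1)$ vanish near $t_1$. The solution of
\[
\big(it\de_t-\tfrac12\xi\cdot B_j\xi-\e^{-1}t\Delta\big)h=\rho,\qquad h(t_1)=0,
\]
satisfies $h=\cO\big((1+t^{r+1}/\e)^{-1}\big)$.
\end{lemma}

\begin{proof}
Conjugation by $e^{\frac i2\ln t\,\xi\cdot B_j\xi}$ costs only logarithms, so we may take $B_j=0$. Put $w=\e^{-1}|\int_0^t\Delta|\asymp t^{r+1}/\e$. Then $w\de_w$ is $t\de_t$ times a smooth positive function of $t\in[0,t_1]$. The equation becomes $(i\de_w\mp1)h=\tilde\rho$, where $\tilde\rho=\e\rho/(t|\Delta|)$ satisfies $\de_w^n\tilde\rho=\cO(w^{-n-1})$. Extend $\tilde\rho$ by zero beyond $t_1$. Then
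\[
\de_w^nh(w)=i\int_0^\infty e^{\pm iw'}(\de_w^n\tilde\rho)(w+w')\,dw' .
\]
Estimating the integrand directly gives $\cO(w^{-n})$, with a logarithm when $n=0$. One integration by parts gives $\cO(w^{-n-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:outer}]
By the diagonal argument, it suffices to construct $f$ on $[\e^{1/2-\delta},t_1]$ for each fixed $\delta\in(0,1/6)$. Put $\sigma=1/s\le\e^\delta$ and $\eta=\sigma\xi$. Then
\[
k=p_*+t(\omega_j(t)+\eta),\qquad t\sigma=\e^{1/2}.
\]
Write $\pi_l^t,e_l^t$ for $\pi_l,e_l$ evaluated at $(t,\omega_j(t)+\eta)$, and $\pi_l^0,e_l^0$ for their values at $(0,F+\eta)$. We cut these multipliers off to small $|\eta|$. As $\sigma\le\e^\delta$, the resulting errors are negligible.

By Taylor's formula, a multiplier smooth in $(t,\eta)$ is $\cO(1)$. It gains a factor $t$ if it vanishes at $t=0$, and a further factor $\sigma^n$ if it vanishes to order $n$ at $\eta=0$. Write
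\[
K=tL=K_1-\e^{-1}t(H-E_j)(k),\qquad K_1=it\de_t-t\sH-t\sR .
\]
These rules give
\begin{equation}\label{eq:sizes}
\begin{gathered}
t\sH=\tfrac12\xi\cdot B_j\xi+\cO(t),\qquad [t\de_t,\pi_l^t]=\cO(t+\sigma),\\
t\sR=s^2(e_j^0-\mathsf e_j(\eta))+\cO(t\sigma)=\cO(\sigma).
\end{gathered}
\end{equation}
In particular $K_1=\cO(1)$. By \eqref{eq:v}, the model operator splits in the same way:
\begin{equation}\label{eq:K0split}
K^0=K_1^0-s^2\sum_l(e_l^0-e_j^0)\pi_l^0,\qquad K_1^0=is\de_s-s^2(e_j^0-\mathsf e_j(\eta)).
\end{equation}

\emph{Step 1: an approximation with residual $\cO(\e^\gamma)$.}
Let $\theta=1$ if $R=1$, and $\theta=\vartheta(t/\e^{1/3})$ otherwise. Put $X=Y_j^+-\pi_j^0P_j$, which is $\cO(\sigma)$ by Lemma \ref{lem:jost}. Define
\[
Y_\theta=\pi_j^0P_j+\theta X,\qquad f^{(0)}=\pi_j^tu+\theta\sum_l\pi_l^t\pi_l^0Xu .
\]
Since $u=\Pi u=P_ju+\cO(t)$, we have
\begin{equation}\label{eq:f0}
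f^{(0)}=u+(Y_\theta-P_j)u+\cO(\e^{1/2}).
\end{equation}
Also $Y_\theta-Y_j^+=(\theta-1)X=\cO(\e^\gamma)$, because $\sigma\le\e^{1/6}$ where $\theta\ne1$. So $f^{(0)}$ has the form \eqref{eq:outer}.

The multiplier $Y_\theta-P_j$ is $\cO(\sigma)$ and commutes with the $\xi$-part of $\sH$. Its commutator with $t\sH$ is therefore $\cO(t\sigma)$. From \eqref{eq:env}, \eqref{eq:sizes} and \eqref{eq:f0} we obtain
\[
K_1f^{(0)}=it\dot\Pi u+(K_1^0Y_\theta)u+\cO(\e^{1/2}).
\]
The remaining part of $K$ acts on the range of $\pi_l^t$ as $-s^2(e_l^t-e_j^t)$. Hence
\begin{gather*}
Kf^{(0)}=it\dot\Pi u+(K^0Y_\theta)u-\mathcal D+\cO(\e^{1/2}),\\
\mathcal D=\theta s^2\sum_{l\ne j}\big[(e_l^t-e_j^t)\pi_l^t-(e_l^0-e_j^0)\pi_l^0\big]\pi_l^0Xu .
\end{gather*}
Each bracket is $\cO(t)$.

If $R=1$, then $K^0Y_\theta=0$. Moreover $K_1^0Y_j^+=\cO(\sigma)$, and $e_l^0-e_j^0$ does not vanish for $l\ne j$. So \eqref{eq:K0split} gives $s^2\pi_l^0X=s^2\pi_l^0Y_j^+=\cO(\sigma)$, and $\mathcal D=\cO(\e^{1/2})$.

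If $R\ge2$, then $\mathcal D$ is $\cO(t^2\e^{-1/2})$ and is supported in $t\le2\e^{1/3}$. The multiplier
\[
K^0Y_\theta=(it\de_t\theta)X+(1-\theta)K_1^0(\pi_j^0P_j)
\]
is $\cO(\sigma)$ and is supported in $t\ge\e^{1/3}$. Both are thus $\cO(\e^{1/6})$.

In either case $Kf^{(0)}=it\dot\Pi u+\cO(\e^\gamma)$. To remove the first term, let $\tau=\e^{1/(R+1)}$ and
\[
f^{(1)}=i\e\,(1-\vartheta(t/\tau))\,G(k)\dot\Pi u .
\]
Since $G(k)=\cO(t^{-R})$, we have $f^{(1)}=\cO(\tau)$. Since $\pi_j^t\dot\Pi u=\cO(\sigma)$, we have $Kf^{(1)}=-it\dot\Pi u+\cO(\tau)$. Now join $f^{(0)}+f^{(1)}$ to the given $f$ by a fixed cutoff in $(t_1/2,t_1)$. The result has the form \eqref{eq:outer}. Its residual is $\cO(\e^\gamma)$ and, up to a negligible term, vanishes near $t_1$.

\emph{Step 2: removal of the residual.}
Let $\rho=\cO(\e^\mu)$ vanish near $t_1$, and put $\delta'=\min\{\delta,1/(R+1)\}$. We construct $g=\cO(\e^\mu)$, vanishing near $t_1$, with
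\begin{equation}\label{eq:gain}
Kg=\rho+\cO(\e^{\mu+\delta'}).
\end{equation}
Iterating from $\mu=\gamma$ then finishes the proof.

First solve $(i\de_t-\sH-i\dot\Pi)h=t^{-1}\Pi\rho$ with $h(t_1)=0$. By Lemma \ref{lem:env}, $h=\Pi h=\cO(\e^\mu)$. The function $g_j=\pi_j^th$ equals $h+\cO(\sigma\e^\mu)$, so
\[
Kg_j=K_1g_j=\Pi\rho+it\dot\Pi h+\cO(\sigma\e^\mu).
\]
With $\rho'=\rho-it\dot\Pi h$, this reads $\rho-Kg_j=(1-\pi_j^t)\rho'+\cO(\sigma\e^\mu)$.

For $l\ne j$, let $h_l$ be given by Lemma \ref{lem:ode} with source $\rho'$, $r=r_{jl}$ and $\Delta=(E_l-E_j)(p(t))$. Put $g_l=\pi_l^th_l$. By Lemma \ref{lem:blow}, $(E_l-E_j)(k)-\Delta=\cO(t^r\sigma)$. Together with \eqref{eq:sizes}, this gives
\[
Kg_l-\pi_l^t\rho'=\cO\Big(\e^\mu\,\frac{t+\sigma+\sigma t^{r+1}/\e}{1+t^{r+1}/\e}\Big)=\cO\big(\e^\mu(\sigma+\e^{1/(r+1)})\big).
\]
For the remaining bands, put $g_\infty=-\e t^{-1}G(k)(1-P(k))\rho'$. They are separated from $E_j$ by a fixed gap, so $g_\infty=\cO(\e^{\mu+1/2})$ and $Kg_\infty=(1-P(k))\rho'+\cO(\e^{\mu+1/2})$. The sum $g=\sum_lg_l+g_\infty$ satisfies \eqref{eq:gain}.
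\end{proof}

\subsection{Analysis at the crossing}
Let $|s|\le2s_0$, where $s_0=\e^{-o(1)}$. The time derivative is now $\de_s$, and powers of $s$ are $\cO(1)$. We use the path
\[
q=q_*,\qquad p=p_*+tF,\qquad\dot S=-E_*-W(q_*),
\]
with the same value of $S$ at $t=0$ as the arcs. We mark its quantities by the subscript `in'. By \eqref{eq:L},
\begin{equation}\label{eq:Lin}
\e^{1/2}L_{\rm in}=-\e^{-1/2}(H(p_*)-E_*)+i\de_s-(sF+\xi)\cdot(p_*-i\nabla_z)+\cO(\e^{1/2}).
\end{equation}
Duhamel's formula gives $\|\de_\xi^\alpha U(s,s')\|\le C_\alpha|s-s'|^{|\alpha|}$, so $U=\cO(1)$.

\begin{lemma}\label{lem:inner}
Let $I\subset[-2s_0,2s_0]$ be an interval and $s_1\in I$.

(a) If $m=P_*m=\cO(1)$, there is a quasimode $g$ of $L_{\rm in}$ on $I$ with $P_*g(s_1)=m$.

(b) Every quasimode on $I$ satisfies $g(s)=U(s,s_1)P_*g(s_1)+\cO(\e^{1/2})$. If $P_*g(s_1)=\cO(\e^\mu)$, then $g=\cO(\e^\mu)$.
\end{lemma}

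\begin{proof}
(a) Given a source $\rho$ and data of size $\cO(\e^\mu)$, solve $(i\de_s-v(sF+\xi))h=P_*\rho$ with these data at $s_1$. Then $\e^{1/2}L_{\rm in}h-\rho=\rho'+\cO(\e^{\mu+1/2})$, where $\rho'=\cO(\e^\mu)$ and $P_*\rho'=0$. Adding $\e^{1/2}(H(p_*)-E_*)^{-1}\rho'$ to $h$ leaves a residual $\cO(\e^{\mu+1/2})$ and does not change $P_*h$. Start with $\rho=0$ and data $m$, and iterate with zero data.

(b) Equation \eqref{eq:Lin} gives $(1-P_*)g=\cO(\e^{1/2})$. It follows that $(i\de_s-v(sF+\xi))P_*g=\cO(\e^{1/2})$, which proves the first claim. The second follows by applying the first repeatedly to multiples of $g$.
\end{proof}

We next compare the two descriptions. We have $\cT_jf=\cT_{\rm in}\mathcal C_jf$ and $L_{\rm in}\mathcal C_j=\mathcal C_jL_j$, where
\[
\mathcal C_jf=e^{i\Psi/\e}\,e^{i(p_j-p_*-tF)\cdot y/\e^{1/2}}\,e^{-i(q_j-q_*)\cdot\xi/\e^{1/2}}f
\]
and $\Psi=S_j-S_{\rm in}-p_j\cdot(q_j-q_*)$. By conservation of energy,
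\[
\dot\Psi=-\dot p_j\cdot(q_j-q_*)=-t\,c_j\cdot F+O(t^2).
\]
Also $p_j-p_*-tF$ and $q_j-q_*-tc_j$ are $O(t^2)$. Therefore
\begin{equation}\label{eq:C}
\mathcal C_j=e^{-i(\frac12s^2c_j\cdot F+s\,c_j\cdot\xi)}+\cO(\e^{1/2}).
\end{equation}

Let $f$ be given by Proposition \ref{pr:outer} on the side $\pm t>0$. Then $\mathcal C_jf$ is a quasimode of $L_{\rm in}$ on $s_0\le\pm s\le2s_0$. By Lemma \ref{lem:inner}, it agrees there, up to a negligible term, with a quasimode $g$ on $[-2s_0,2s_0]$. Define $[f]=P_*g(0)$. By the same lemma, replacing $s_0$ by a larger $\e^{-o(1)}$ changes $[f]$ only negligibly. So finitely many quasimodes can share one $s_0$.

Since $\ln|t|=\ln|s|+\frac12\ln\e$, Lemma \ref{lem:env}, \eqref{eq:outer} and \eqref{eq:C} give
\[
\mathcal C_jf=e^{-i\Theta_j}Y_j^\pm Z_j^{-1}u^\sharp+\cO(\e^\gamma)\quad\text{at }s=\pm s_0 .
\]
Lemmas \ref{lem:jost} and \ref{lem:inner}(b) now yield
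\begin{equation}\label{eq:bv}
[f]=J^\pm Z_j^{-1}u^\sharp+\cO(\e^\gamma).
\end{equation}

\subsection{Matching; proof of assertion (1)}\label{sec:match}
On the first arc, take the quasimode given by Lemma \ref{lem:reg}(a) with data $u_0$, and let $f_0$ be its initial value. We proceed along the tree by induction.

Let a quasimode $f$ enter a crossing on branch $j$. Continue it by Lemma \ref{lem:reg} and Proposition \ref{pr:outer}. Given any $m=P_*m=\cO(\e^\mu)$, consider the outgoing envelopes with
\[
u_l^\sharp=Z_lP_l(J^+)^*m .
\]
Lemma \ref{lem:reg} and Proposition \ref{pr:outer} turn them into quasimodes of size $\cO(\e^\mu)$. By \eqref{eq:bv}, the values $[\,\cdot\,]$ of these quasimodes add up to $m+\cO(\e^{\mu+\gamma})$.

Apply this first to $m=[f]$, and then to the successive errors. After finitely many steps we have outgoing quasimodes $f_l$ with
\[
[f]-\sum_l[f_l]=\cO(\e^{N+2}).
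\]
By \eqref{eq:bv}, the first step reproduces \eqref{eq:rule} up to $\cO(\e^\gamma)$. The later steps contribute $\cO(\e^\gamma)$. The map \eqref{eq:rule} is $\cO(1)$, so induction gives $f_\Gamma=u_\Gamma+\cO(\e^\gamma)$ on compact subintervals of every arc.

At each crossing, let $g$ be the inner quasimode attached to the incoming $f$. By Lemma \ref{lem:inner}(b), $g-\sum_l\mathcal C_lf_l=\cO(\e^{N+2})$ on $[s_0,2s_0]$. Define
\[
\psi_{\rm app}=\sum_\Gamma\zeta_\Gamma\cT_\Gamma f_\Gamma+\sum_{\text{crossings}}\vartheta(s/s_0)\,\cT_{\rm in}g .
\]
Here $\zeta_\Gamma$ equals $1-\vartheta(s/s_0)$ on $\Gamma$ near each crossing at which $\Gamma$ begins or ends. It equals $1$ elsewhere on $\Gamma$, and $0$ at times when $\Gamma$ is absent. The derivatives of the cutoffs are $O(\e^{-1/2})$ and multiply only matching errors. Hence, by \eqref{eq:sob},
\[
\|(i\e\de_t-H^\e)\psi_{\rm app}\|_{L^2}\le C\e^{N+2}.
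\]
Since $\psi_{\rm app}(0)=\psi^\e(0)$, Duhamel's formula and unitarity give \eqref{eq:main}.

\subsection{Proof of assertions (2) and (3)}\label{sec:long}
For (2), we repeat Lemma \ref{lem:reg} on $[t_0,c\ln1/\e]$, with $t_0$ slightly less than $T$. Let $f=\cO(w)$ now mean
\[
\|\de_t^nf\|_{l,m}\le C\e^{-\kappa}w\,e^{(l+2n)\lambda t}.
\]
The band index is constant along an arc. By the uniform gap and $\Lambda^*$-periodicity, the derivatives of $E$ are bounded near $p(t)$. Those of $\Pi$ and $G$ are bounded on $H^m$ by powers of $1+|p(t)|=O(1+t)$, and these powers are absorbed in $\e^{-\kappa}$.

The envelope propagator from $t'$ to $t$ costs $Ce^{l\lambda(t-t')}$ in $\|\cdot\|_{l,m}$, up to such powers. So forward Duhamel integrals preserve $\cO(w)$ for nondecreasing $w$. Furthermore, $\de_t$ and $\sH$ are $\cO(e^{2\lambda t})$, while
\[
\Pi(k)-\Pi=\cO(\e^{1/2}e^{\lambda t}),\qquad\sR=\cO(\e^{1/2}e^{3\lambda t}).
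\]
Each step in the proof of Lemma \ref{lem:reg}(a) therefore gains $\e^{1/2}e^{3\lambda t}\le\e^{1/2-3\lambda c}$, a positive power of $\e$. The cutoff errors remain negligible. The two errors in \eqref{eq:struct} become $\cO(\e^{1/2}e^{3\lambda t})$ and $\cO(\e^{3/2}e^{5\lambda t})$. Thus each final $f_\Gamma$ extends as a quasimode. The envelope in \eqref{eq:struct} differs from $u_\Gamma$ by $\cO(\e^\gamma)$ at $t_0$, and the norm of this difference is conserved. The estimate of Section \ref{sec:match} now proves (2).

For (3), let $h=\tilde f_0-f_0$, so that $\Pi(p_0)h$ is negligible. We have $\tilde f_0=\chi(k)(a_0+\e^{1/2}b_0)+O(\e)$. Together with \eqref{eq:struct}, this gives $(1-\Pi(k))h=O(\e)$ in every seminorm. Hence
\[
h=(\Pi(k)-\Pi(p_0))h+O(\e).
\]
Substituting this identity into itself gives $h=O(\e)$. By \eqref{eq:sob} and unitarity, the two exact solutions differ by $O(\e)$ for all time. \qed

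\section{Proof of Theorem \ref{th:obs} on the observables}
Let $f=f_\Gamma$ and $x=q+\e^{1/2}y$, so that $\cQ=\langle x\rangle_f$ and $\cP=\langle k\rangle_f$. Assertion (1) follows from $f=u_\Gamma+\cO(\e^\gamma)$.

For (2), note that $L-i\de_t$ is symmetric. Commuting \eqref{eq:L} with $1$, $y$ and $\xi$ shows that, up to negligible terms, $\|f\|$ is constant and
\[
\dot\cQ=\langle\nabla H(k)\rangle_f,\qquad\dot\cP=-\langle\nabla W(x)\rangle_f .
\]
Differentiating $\Pi(H-E)=0$ gives
\[
\Pi(\de_\alpha H-\de_\alpha E)\Pi=0,\qquad\Pi(\de_\alpha H-\de_\alpha E)G=-\Pi\,\de_\alpha\Pi .
\]
Let $u=e^{i\phi_B}a\chi$ be the envelope in \eqref{eq:struct}, with $\phi_B(t_0)=0$. Then
\[
\begin{split}
\langle(\de_\alpha H-\de_\alpha E)(k)\rangle_f&=-2\e\dot p_\beta\operatorname{Re}\langle i\,\de_\alpha\Pi\,\de_\beta\Pi\rangle_u+\cO(\e^{3/2})\\
&=-\e\dot p_\beta\mathcal F_{\alpha\beta}(p)+\cO(\e^{3/2}).
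\end{split}
\]
Here $p,\dot p$ may be replaced by $\cP,\dot\cP$, from which they differ by $\cO(\e^{1/2})$.

Now expand $\de_\alpha E(k)$ about $\cP$ and $\de_\alpha W(x)$ about $\cQ$. The linear terms have mean zero, and the cubic remainders are $\cO(\e^{3/2})$. This proves \eqref{eq:PF} with covariances taken in $f$. By \eqref{eq:struct} we may replace $f$ by $a$ in them. Since $\sH(\cQ,\cP)-\sH(q,p)=\cO(\e^{1/2})$, Duhamel's formula gives $a^\e-a=\cO(\e^{1/2})$, and (2) follows. On the long interval, Section \ref{sec:long} and the boundedness of the Hessians multiply each of these errors by at most $e^{Ct}$.

For (3), let $h,h'=\cO(1)$ and expand $\bar hh'$ in a Fourier series in $z$. Repeated integration by parts in $y$ disposes of the nonzero modes, so
\begin{equation}\label{eq:av}
\langle\cT h,\cT h'\rangle=\langle h,h'\rangle+O(\e^\infty).
\end{equation}
The decay of the profiles and \eqref{eq:main} give $\varphi\psi^\e=\varphi\cT f+O(\e^N)$, while $(1+|x|)(1-\varphi)\cT f=O(\e^\infty)$. Finally, $g(-i\e\nabla_x)\cT f=\cT(g(k)f)$ because $g$ is periodic. Assertion (3) follows from \eqref{eq:av}. \qed

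\section{Proofs of the sharpness statements}
\subsection{Proof of Proposition \ref{pr:quad}}
All the functions $e_l(0,\cdot)$ coincide, so $v$ is scalar. Therefore $B_l=0$, $Y_l^\pm=P_l$ and $\mathsf S=1$. In particular $u_l=0$ for $l\ne j$.

Let $|t|\le\tau=\e^{3/10}$. We estimate no further time derivatives. The curves of Lemma \ref{lem:arcs} satisfy $q_l-q_j=O(t^2)$ and $p_l-p_j=O(t^3)$, and both differences are $o(\e^{1/2})$. Rewriting every piece of $\psi_{\rm app}$ along curve $j$ changes it by a phase and by translations in $y$ and $\xi$ of size $\cO(1)$. Thus $\psi_{\rm app}=\cT_jf$, with $L_jf=\cO(\e)$. Put $p=p_j(t)$ and $\Pi_l=\pi_l(t,\omega_j(t))$. We have
\[
f=u^\sharp+\cO(\e^{1/6}),\qquad(1-P(p))f=\cO(\e^{1/2}).
\]
The first estimate comes from \eqref{eq:outer} and Lemma \ref{lem:inner}. The second comes from applying \eqref{eq:L} to each piece on its own path, where $\e\de_t=\cO(\e^{1/2})$.

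Fix $l\ne j$ and put $\Delta=(E_l-E_j)(p)=\beta_lt^2+O(t^3)$. By \eqref{eq:L}, the function $h=\Pi_lf$ satisfies
\[
i\dot h-\e^{-1}\Delta h=\e^{-1/2}\xi\cdot\Pi_l(\nabla H-\nabla E_j)(p)f+\cO(1).
\]
Since $v$ is scalar, $P(\nabla H-\nabla E_j)P=O(t)$ at $p$. Also $\Pi_l\nabla H\,\Pi_j=-t^{-1}\Delta\,\Pi_l\nabla_\omega\pi_j\,\Pi_j$. Hence
\begin{equation}\label{eq:airy}
i\dot h-\e^{-1}\Delta h=-\e^{-1/2}\beta_lt\,b_l+\cO(\tau\e^{-1/3}).
\end{equation}

For $|t|\asymp\tau$, the profile $f_n$ on any branch $n$ satisfies, in the notation of Section \ref{sec:outer} for that branch,
\[
(1-\pi_n^t)f_n=\e t^{-1}G(k)K_1f_n=\cO(\e\tau^{-3}\e^{1/6})=\cO(\e^{4/15}).
\]
There $\sigma\asymp\e^{1/5}$. It follows that $h(-\tau)=\cO(\e^{1/5})$ and $\|h(\tau)\|=\|f_l(\tau)\|+\cO(\e^{1/5})$.

Now integrate \eqref{eq:airy} over $[-\tau,\tau]$. Its error term contributes $\cO(\e^{4/15})$. Replacing $\int_0^t\Delta$ by $\beta_lt^3/3$ in the phase costs $O(\tau^6\e^{-3/2})=O(\e^{3/10})$. Extending the integral to $\R$ costs $O(\e^{1/2}/\tau)=O(\e^{1/5})$, by integration by parts. What remains is $\|b_l\|$ times
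\[
\e^{-1/2}|\beta_l|\,\Big|\int_\R te^{i\beta_lt^3/(3\e)}dt\Big|=2\pi|\mathrm{Ai}'(0)|\,|\beta_l|^{1/3}\e^{1/6}.
\]
The norm $\|f_l\|$ is constant along the arc up to a negligible term, so \eqref{eq:av} finishes the proof. \qed

\subsection{Proof of Theorem \ref{th:counter}}
The following lemma is proved in Appendix \ref{app:V}.

\begin{lemma}\label{lem:V}
There are a real even trigonometric polynomial $V$ on $\R^2$ and a point $p_*$ with the following property. For small $k$, the two lowest bands of $H(p_*+k)$ are separated from the others. In an analytic orthonormal frame with real Fourier coefficients, they are described by the matrix $m_0+m_1\sigma_1+m_3\sigma_3$, where
\[
m_1=k_2(b+O(|k|)),\qquad m_3=b'k_1^2+O(|k_1|^3+|k||k_2|),\qquad bb'\ne0 .
\]
\end{lemma}

Let $m=(m_1,m_3)$ and $\ell=|k_1|+|k_2|^{1/2}$. The lowest band is $E=m_0-|m|$, and $|m|\asymp\ell^2$. Since $D^0=4b^2k_2^2$, the force $F=(1,0)$ is characteristic. Take $t_*$ small and $p_0=p_*-t_*F$.

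By unitarity and density, we may assume that $\hat a_0\in C_c^\infty(\{\xi_2\ne0\})$. We may also take the initial profile to be $\chi(p_0+\e^{1/2}\xi)a_0$, where $\chi$ is normalized and has real Fourier coefficients. Use the path $q=0$, $p=p_0+tF$, $S=0$. Then $Lf=0$ is the family of ordinary differential equations
\[
i\e\de_t\hat f=H(p_*+k)\hat f,\qquad k=(t-t_*)F+\e^{1/2}\xi .
\]
For small $\e$, the map $\cT$ is an isometry on profiles with this fixed compact support in $\xi$, because different Fourier modes in $z$ give disjoint frequencies in $x$.

On the support, $|k_2|\asymp\e^{1/2}$. Continue $\chi$ along $k(t)$ with real coefficients, so that $\dot\chi\perp\chi$. For $n\le2$ we have $|\de_1^nm|\le C\ell^{2-n}$. Hence $\|\de_t^n\chi\|\le C\ell^{-n}$ and $\|\de_t^nG\|\le C\ell^{-2-n}$. With $\Phi=\e^{-1}\int_0^tE\,dt'$,
\[
(i\e\de_t-H)\big[e^{-i\Phi}(\chi+i\e G\dot\chi)\big]=-\e^2e^{-i\Phi}\de_t(G\dot\chi).
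\]
Moreover $\e\int\ell^{-4}dt\le C\e^{1/4}$. For fixed $t\in(t_*,2t_*]$, Duhamel's formula therefore gives
\[
\hat f(t,\xi)=\pm e^{-i\Phi(t,\xi)}\hat a_0(\xi)\chi(p(t))+O(\e^{1/4}),
\]
where the sign depends only on the sign of $\xi_2$.

Next, $\de_{\xi_2}^2\Phi=\int_0^t\de_2^2E\,dt'$, and
\[
-\de_2^2E=\frac{(m_3\de_2m_1-m_1\de_2m_3)^2}{|m|^3}+O(1).
\]
The fraction is nonnegative. It is at least $c\e^{-1/2}$ when $\e^{1/4}\le k_1\le2\e^{1/4}$. So $|\de_{\xi_2}^2\Phi|\ge c\e^{-1/4}$.

Van der Corput's lemma \cite[VIII.1.2]{St} states that $|\int e^{i\phi}A|\le C(\inf|\phi''|)^{-1/2}\|A'\|_{L^1}$ for $A$ compactly supported in an interval. It shows that the inverse Fourier transform in $\xi_2$ of $\pm e^{-i\Phi}\hat a_0$ is $O(\e^{1/8})$, uniformly in $(\xi_1,y_2)$. By Plancherel's theorem in $\xi_1$ and the boundedness of $\chi(p(t))$, the mass of $\psi^\e(t)$ in any strip $|x_2-x_2'|<r$ is at most $Cr\e^{-1/4}+C\e^{1/2}$. \qed

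\appendix
\section{Proof of Lemma \ref{lem:jost}}\label{app:LZ}
Let $Q(\eta)$ be the sum of $\pi_l(0,F+\eta)$ over $l=j$ and those $l$ with $r_{jl}\ge2$. For these indices $e_l(0,\cdot)=e_j(0,\cdot)$, while for the others $e_l(0,F)\ne e_j(0,F)$. By \eqref{eq:v}, $Q(\eta)$ is therefore the full eigenprojection of $v(F+\eta)$ for $e_j(0,F+\eta)$.

We work with formal series in $1/s$ whose coefficients are matrix polynomials $A(\xi)=A(\xi)P_j$. We have
\[
\begin{split}
K^0[s^{-n}Q(\xi/s)A]&=-in\,s^{-n}Q(0)A+O(s^{-n-1}),\\
K^0[s^{-n-2}A]&=-s^{-n}(v(F)-e_j(0,F))A+O(s^{-n-1}).
\end{split}
\]
So $Q(\xi/s)P_j$ has residual $O(s^{-1})$. For $n\ge1$, the two formulas remove the components of a residual $s^{-n}A$ in the range and in the kernel of $Q(0)$ respectively. Truncation gives, for every $N$, a polynomial $Y_N=P_j+O(s^{-1})$ in $(1/s,\xi)$ with $K^0Y_N$ divisible by $s^{-N}$.

Correct $Y_N$ to an exact solution by a Duhamel integral from $\pm\infty$, with the unitary kernel $e^{i\Theta_j(s)}U(s,s')e^{-i\Theta_j(s')}$. Each application of $\de_\xi$ or $s\de_s$ costs at most a fixed power of $(1+|\xi|)|s'|$. Any given derivative of the correction thus obeys the stated bound once $N$ is large. By unitarity a solution is determined by its limit, so $Y_j^\pm$ does not depend on $N$.

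Define $J^\pm$ by $U(s,0)J^\pm=\sum_le^{-i\Theta_l}Y_l^\pm$. Evaluating at $s=\pm1$ shows that its derivatives are polynomially bounded. The right side differs from the unitary matrix $e^{-i\Theta(s)}$ by $o(1)$ as $s\to\pm\infty$. Hence $J^\pm=\lim U(0,s)e^{-i\Theta(s)}$ is unitary, and $\mathsf S=(J^+)^*J^-$. \qed

\section{Proof of Lemma \ref{lem:V}}\label{app:V}
Take $\Lambda=2\pi\mathbb Z^2$, $p_*=(0,\frac12)$ and
\[
V=\alpha\cos z_2+\beta\cos z_1\,(1+2\cos z_2),
\]
with $\alpha,\beta$ small. Since $V$ is even, $H(p)$ is real in the Fourier basis. On the line $p_2=\frac12$, Bloch waves are antiperiodic in $z_2$ and split into even and odd functions of $z_2$. For $V=0$ and small $p_1$, the lowest states of these two sectors are $e^{ip_1z_1}\cos(z_2/2)$ and $e^{ip_1z_1}\sin(z_2/2)$. Each is simple in its sector, so the energies $E_{\rm ev},E_{\rm od}$ are analytic in $(p_1,\alpha,\beta)$. They are even in $p_1$, by the symmetry $z_1\mapsto-z_1$.

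We have
\[
(1+2\cos z_2)\cos\tfrac{z_2}2=2\cos\tfrac{z_2}2+\cos\tfrac{3z_2}2,\qquad(1+2\cos z_2)\sin\tfrac{z_2}2=\sin\tfrac{3z_2}2 .
\]
In second order perturbation theory, the modes $3z_2/2$ contribute equally to both energies. Therefore
\[
E_{\rm ev}-E_{\rm od}=\alpha-\frac{4\beta^2}{1-4p_1^2}+O(\alpha^2+|\alpha\beta|+|\beta|^3),
\]
and this expansion may be differentiated in $p_1$. By the implicit function theorem, choose $\alpha=4\beta^2+O(\beta^3)$ so that the difference vanishes at $p_1=0$. Its first derivative there is zero. Its second derivative is $-32\beta^2+O(\beta^3)$, which is nonzero for small $\beta\ne0$.

Choose the two eigenvectors with real Fourier coefficients. Extend them off the line by applying $P(p)$ and orthonormalizing. On the line, $m_1=0$ and $2m_3=E_{\rm ev}-E_{\rm od}$. The $k_2$-derivative of the matrix at $k=0$ is the matrix of $-i\de_{z_2}$ between the two Bloch waves. Its diagonal entries vanish by parity. Its off-diagonal entries have modulus tending to $1/2$ as $\beta\to0$. Taylor's formula now gives the stated forms of $m_1$ and $m_3$. \qed

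\begin{thebibliography}{99}
\bibitem{BE} S. Brundobler, V. Elser, \emph{S-matrix for generalized Landau--Zener problem}, J. Phys. A 26 (1993).
\bibitem{CS} R. Carles, C. Sparber, \emph{Semiclassical wave packet dynamics in Schr\"odinger equations with periodic potentials}, Discrete Contin. Dyn. Syst. B 17 (2012).
\bibitem{CR} M. Combescure, D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. 14 (1997).
\bibitem{Cu} M. Curely, \emph{Propagation of wave packets close to conical intersections}, arXiv:2509.06420.
\bibitem{DL} A. Drouot, C. Lyman, \emph{Band spectrum singularities for Schr\"odinger operators}, arXiv:2410.02092.
\bibitem{FGH} C. Fermanian Kammerer, S. Gamble, L. Hari, \emph{Propagation of coherent states through conical intersections}, Pure Appl. Anal. 5 (2023), 323--376.
\bibitem{FLR} C. Fermanian Kammerer, C. Lasser, D. Robert, \emph{Propagation of wave packets for systems presenting codimension one crossings}, Comm. Math. Phys. 385 (2021); arXiv:2001.07484.
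\bibitem{FR} C. Fermanian Kammerer, V. Rousse, \emph{Semi-classical analysis of a conjoint crossing of three symmetric modes}, arXiv:0904.0211.
\bibitem{Ha} G. A. Hagedorn, \emph{Molecular propagation through electron energy level crossings}, Mem. Amer. Math. Soc. 111 (1994), no. 536.
\bibitem{HJ} G. A. Hagedorn, A. Joye, \emph{Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states}, Ann. Henri Poincar\'e 1 (2000).
\bibitem{HST} F. H\"overmann, H. Spohn, S. Teufel, \emph{Semiclassical limit for the Schr\"odinger equation with a short scale periodic potential}, Comm. Math. Phys. 215 (2001).
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KMOW} R. T. Keller, J. L. Marzuola, B. Osting, M. I. Weinstein, \emph{Spectral band degeneracies of $\frac\pi2$-rotationally invariant periodic Schr\"odinger operators}, Multiscale Model. Simul. 16 (2018).
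\bibitem{KP} K. Kurdyka, L. Paunescu, \emph{Hyperbolic polynomials and multiparameter real-analytic perturbation theory}, Duke Math. J. 141 (2008).
\bibitem{LYZ} J. Lu, C. Yang, Z. Zhou, \emph{Asymptotic analysis for Bloch electrons with Weyl nodes}, arXiv:2311.02334.
\bibitem{PST} G. Panati, H. Spohn, S. Teufel, \emph{Effective dynamics for Bloch electrons: Peierls substitution and beyond}, Comm. Math. Phys. 242 (2003).
\bibitem{PR} A. Parusi\'nski, G. Rond, \emph{Multiparameter perturbation theory of matrices and linear operators}, arXiv:1807.04242.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{WLW} A. Watson, J. Lu, M. I. Weinstein, \emph{Wavepackets in inhomogeneous periodic media: effective particle-field dynamics and Berry curvature}, J. Math. Phys. 58 (2017); arXiv:1611.03408.
\bibitem{WW} A. Watson, M. I. Weinstein, \emph{Wavepackets in inhomogeneous periodic media: propagation through a one-dimensional band crossing}, Comm. Math. Phys. 363 (2018); arXiv:1709.05575.
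\bibitem{Ze} C. Zener, \emph{Non-adiabatic crossing of energy levels}, Proc. Roy. Soc. London A 137 (1932).
\end{thebibliography}

\end{document}
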